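\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Stat}[1]{\par\bigskip\refstepcounter{num}{\bf #1 \thenum\ }}
\newcommand{\Th}{\Stat{Theorem}}
\newcommand{\Lemma}{\Stat{Lemma}}
\newcommand{\Cor}{\Stat{Corollary}}
\newcommand{\Proof}{\par\medskip{\bf Proof. }}
\newcommand{\Done}{\hfill$\Box$\par\bigskip}
\newcommand{\Sect}[1]{\par\bigskip\refstepcounter{section}%
  {\bf \arabic{section}. #1}\par\nopagebreak\bigskip}

\def\eps{\varepsilon}
\def\f{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathsf E}}
\def\M{{\mathcal M}}

\title{On the congruence $x^x\equiv 1 \pmod p$ and small elements of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

{\it\small
We prove that for every prime $p$ each of the congruences $x^x\equiv 1$ and
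$x^x\equiv x \pmod p$ has at most $p^{87/341+o(1)}$ solutions $1\le x\le p-1$.
For almost all $p$ the exponent $87/341=0.2551\ldots$ can be replaced by
$1/4+\eps$. The previous exponent, due to Cilleruelo and Garaev, was
$27/82=0.3292\ldots$
}

\Sect{Introduction.}

For a prime $p$ let $J(p)$ and $F(p)$ count the integers $1\le x\le p-1$ with
$$
  x^x\equiv 1 \pmod p \qquad\mbox{and}\qquad x^x\equiv x \pmod p\,,
$$
respectively. The map $x\mapsto x^x$ modulo $p$ was considered by Crocker
\cite{Cr}; for later work see e.g. \cite{HM,KLS}. Balog, Broughan and
Shparlinski \cite{BBS} showed that $J(p)$ and $F(p)$ are at most $p^{1/3+o(1)}$.
Cilleruelo and Garaev first lowered the exponent $1/3$ by a small constant
\cite{CG1} and then, using exponential sums over subgroups, obtained
$J(p)\le p^{27/82+o(1)}$ \cite{CG2}. We know of no stronger bound in the
literature. Here we prove the following.

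\Th\label{t:main}
{\it
As $p\to\infty$ through the primes,
\begin{equation}\label{f:main}
  J(p)+F(p)\le p^{\frac{87}{341}+o(1)}=p^{\frac14+\frac{7}{1364}+o(1)}\,.
\end{equation}
}

As in \cite{BBS}, the question reduces to one about multiplicative subgroups.
Given a subgroup $R\subseteq\f_p^*$ of order $t$, put
$$
  U(R,H)=\max_{\xi\in\f_p^*}\,
  \big|\{a\in\Z ~:~ 1\le a\le H,\ a \bmod p\in\xi R\}\big|\,.
$$
One has to bound $U(R,p/t)$ for every divisor $t$ of $p-1$. If $Y=H^2/p\ge 1$,
then counting products of two elements gives
\begin{equation}\label{f:old}
  U(R,H)\le t^{1/2}\,Y^{1/2}p^{o(1)}\,,
\end{equation}
see \cite[Lemma 1]{CG2}. We improve the dependence on $Y$. Below $\E(R)$ is the
additive energy of $R$, the number of solutions of $r_1-r_2=r_3-r_4$ in $R$.

\Th\label{t:coset}
{\it
Let $R\subseteq\f_p^*$ be a subgroup of order $t$, let $\sqrt p\le H\le p/t$ and
$Y=H^2/p$. Then
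\begin{equation}\label{f:coset1}
  U(R,H)\le \big(t^{1/2}+t^{4/9}\,Y^{1/3}\big)\,p^{o(1)}
\end{equation}
and
\begin{equation}\label{f:coset2}
  U(R,H)\le t^{1/2}\,Y^{1/4}\big(1+\E(R)\,t^{-7/3}\big)^{1/8}p^{o(1)}\,.
\end{equation}
}

Take $H=p/t$, so that $t^{1/2}Y^{1/4}=p^{1/4}$. Then (\ref{f:coset1}) gives
$p^{1/4+o(1)}$ throughout the range $p^{3/8}\le t\le p^{1/2}$, whereas
(\ref{f:old}) does so only at the endpoint $t=p^{1/2+o(1)}$. At that endpoint no
power saving seems to be known, which makes $1/4$ a natural barrier for the
problem. Inequality (\ref{f:coset2}) takes care of the smaller subgroups. It
allows us to reach the barrier for almost all primes (Theorem \ref{t:almost}
below), but for an individual prime we miss it by $7/1364$. Random models suggest
that the truth is $p^{o(1)}$ (see \cite{KLS}), and this remains open.

\bigskip

Let us outline the argument. Let $W$ be the set counted by $U(R,H)$. If $W$ is
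large, then there are many $2\times2$ matrices with entries in $W$ whose
determinant is a nonzero multiple of $p$. The difference of the two columns of
such a matrix takes only $O(tY)$ values, and the same holds for the rows. If two
matrices have the same difference of columns, then their differences of rows
form an additive quadruple which lies in a single coset of $R$. Comparing the
count by rows with the count by columns, we show that the number of matrices is
at most the number of such quadruples (Lemma \ref{l:matrices}). An exchange of
the same kind underlies the identities for higher energies of Schoen and Shkredov
\cite[Lemma 3.1]{SS}.

The quadruples are counted as points of lattices attached to triples from $R$.
Such a lattice can be unexpectedly rich only if the triple satisfies a linear
relation with small integer coefficients. We bound the number of these relations
by combining Lewko's incidence theorem \cite{L} with the method of product sets
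of rationals due to Bourgain, Konyagin and Shparlinski \cite{BKS}.

Throughout, $R$ is a subgroup of $\f_p^*$ and $t=|R|$. We write $A\ll B$ for
$A=O(B)$, and $A\lesssim B$ if $A\le C_\eps p^{\eps}B$ for every $\eps>0$, with
$C_\eps$ depending on $\eps$ alone. Congruences are modulo $p$, and $\|n\|$ is
the maximum norm of a vector $n$. The height of a positive reduced fraction $a/b$
is $\max\{a,b\}$.

\Sect{Previous results.}

Here we list the known facts on which the proof depends. The first is the
Szemer\'edi--Trotter theorem in prime fields, proved by Lewko
\cite[Theorem 1]{L}. A similar estimate was found independently by Miao and Xie
\cite{MX}.

\Th\label{t:ST}
{\it
Any $m$ points and $n$ lines in $\f_p^2$ determine
$O\big((mn)^{2/3}+m+n+mn/p\big)$ incidences.
}

\bigskip

We need it only for unions of cosets. Estimates of the following shape were
previously obtained by Stepanov's method, under restrictions on the sizes of the
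sets \cite{HBK,SV}.

\Cor\label{c:schur}
{\it
For $i=1,2,3$ let $Q_i\subseteq\f_p^*$ be a union of $s_i$ cosets of $R$, where
$s_1\le s_2\le s_3$. Then the number $T$ of solutions of $x_1+x_2+x_3=0$,
$x_i\in Q_i$, satisfies
$$
  T/t\ll t^{2/3}(s_1s_2s_3)^{2/3}+s_3+t^2s_1s_2s_3/p\,.
$$
}
\Proof
Take the $t^2s_1s_2$ points of $Q_1\times Q_2$ and the $t^2s_3$ distinct lines
$x+gy+z=0$, where $g\in R$, $z\in Q_3$. Since $gQ_2=Q_2$, there are exactly $tT$
incidences. Apply Theorem \ref{t:ST}, divide by $t^2$, and use
$s_1s_2\le(s_1s_2s_3)^{2/3}$.
\Done

The bound $\E(R)\ll t^{5/2}$ of Heath-Brown and Konyagin \cite{HBK} has been
sharpened for small subgroups. We use the estimate of Murphy, Rudnev, Shkredov
and Shteinikov \cite{MRSS}.

\Th\label{t:energy}
{\it
If $2\le t\le\sqrt p$, then $\E(R)\ll t^{49/20}(\log t)^{1/5}$.
}

\bigskip

The next lemma is a weak form of a result of Bourgain, Konyagin and Shparlinski
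\cite{BKS}.

\Lemma\label{l:BKS}
{\it
Let $A$ be a set of positive rationals of height at most $Z$, let $k$ be a
positive integer and $\eps>0$. Then the products $a_1\cdots a_k$, $a_i\in A$,
take at least $c(k,\eps)Z^{-\eps}|A|^k$ values, where $c(k,\eps)>0$.
}

\bigskip

Lattice points will be counted by a consequence of Blichfeldt's inequality
\cite{Bl}.

\Lemma\label{l:Bl}
{\it
Let $\Lambda$ be a lattice of full rank in $\R^m$ and let $K\subseteq\R^m$ be a
convex body containing the origin. If $\Lambda\cap K$ spans $\R^m$, then
$|\Lambda\cap K|\ll_m \mathrm{vol}(K)/\det\Lambda$.
}

\bigskip

Large subgroups require only classical tools.

\Lemma\label{l:large}
{\it
If $t\ge\sqrt p$, then $U(R,p/t)\lesssim p^{1/4}$.
}
\Proof
Let $W$ be the set of integers in $[1,p/t]$ with residues in $\xi R$. By the
divisor bound, products of two elements of $W$ take $\gtrsim|W|^2$ values. These
values are at most $p^2/t^2$ and have residues in $\xi^2R$. Expanding the
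indicator of $\xi^2R$ in multiplicative characters and using the
P\'olya--Vinogradov inequality, we get
$$
  |W|^2\lesssim \frac{t}{p-1}\cdot\frac{p^2}{t^2}+\sqrt p\,\log p
  \lesssim \sqrt p\,.
$$
\Done

\Sect{Lattices and additive relations.}

For $v\in(\f_p^*)^k$ and $H\ge1$ put
$$
  \Lambda(v)=\{x\in\Z^k ~:~ x\equiv\lambda v \mbox{ for some }\lambda\in\f_p\}\,,
  \qquad B_H(v)=\Lambda(v)\cap[-H,H]^k\,.
$$
The lattice $\Lambda(v)$ has determinant $p^{k-1}$.

\Lemma\label{l:lattice}
{\it
{\rm(i)} If $k\in\{2,3\}$ and $B_H(v)$ spans $\R^k$, then
$|B_H(v)|\ll H^k/p^{k-1}$.

{\rm(ii)} Let $k=3$, $H<p$, and suppose that $B_H(v)$ spans the plane orthogonal
to a primitive vector $n\in\Z^3$. Then
$$
  n\cdot v\equiv0\,,\qquad \|n\|\le \frac{2H^2}{p}\,,\qquad
  |B_H(v)|\ll\frac{H^2}{p\,\|n\|}\,.
$$
}
\Proof
Part (i) is a case of Lemma \ref{l:Bl}. In part (ii), a nonzero $x\in B_H(v)$ is
congruent to $\lambda v$ with $\lambda\ne0$, because $H<p$. Hence
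$n\cdot v\equiv0$.

Let $x,y\in\Lambda(v)\cap n^{\perp}$ be linearly independent. The cross product
$x\times y$ is a nonzero integer multiple of $n$, and it vanishes modulo $p$. As
$n$ is primitive, $x\times y$ is a multiple of $pn$. Choosing $x,y\in B_H(v)$ we
obtain $p\|n\|\le2H^2$. Choosing for $x,y$ a basis of $\Lambda(v)\cap n^\perp$,
we see that this plane lattice has determinant at least $p\|n\|$. The section of
$[-H,H]^3$ by $n^\perp$ has area $O(H^2)$, so Lemma \ref{l:Bl} gives the last
assertion.
\Done

We now show that small integers are well spread among the cosets of $R$. For a
coset $C$ let $m_N(C)$ be the number of integers $n$ with $0<|n|\le N$ and
$n\bmod p\in C$.

\Lemma\label{l:spread}
{\it
If $t\ge2$ and $1\le N\le 2p/t^2$, then $\sum_C m_N(C)^2\lesssim N$.
}
\Proof
Note that $N<p$. For $1\le Z\le N$ let $A(Z)$ be the set of positive rationals of
height at most $Z$ whose residues lie in the group $R\cup(-R)$. A rational of
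height in $(Z/2,Z]$ equals $|n/n'|$ for $O(N/Z)$ pairs with $0<|n|,|n'|\le N$. By
dyadic summation it is therefore enough to prove that $|A(Z)|\lesssim Z$.

Fix $\eps>0$. If $Z\le p^\eps$, then $|A(Z)|\le Z^2\le p^\eps Z$. Otherwise let
$k$ be the least positive integer with $Z^k\ge t$, and put $X=Z^k$. Then
$k\le1+1/\eps$ and
$$
  t\le X\le tZ\le 2p/t\,.
$$
Products of $k$ elements of $A(Z)$ have height at most $X$ and residues in
$R\cup(-R)$. Distinct positive reduced fractions $a/b\equiv g$ of height at most
$X$ give pairwise independent vectors $(b,a)\in B_X(1,g)$. By Lemma
\ref{l:lattice}(i) there are $O(1+X^2/p)$ of them for each $g$. Now Lemma
\ref{l:BKS} yields
$$
  |A(Z)|^k\ll_\eps p^\eps\, t\,(1+X^2/p)\le 3p^\eps X=3p^\eps Z^k\,,
$$
so that $|A(Z)|\ll_\eps p^\eps Z$.
\Done

This lets us count linear relations with small coefficients.

\Lemma\label{l:relations}
{\it
Let $t\ge2$ and $1\le N\le2p/t^2$. The number $\Psi(N)$ of solutions of
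$$
  n_1+n_2g+n_3h\equiv0\,,\qquad 0<|n_1|,|n_2|,|n_3|\le N\,,\quad g,h\in R\,,
$$
satisfies $\Psi(N)\lesssim t^{2/3}N^2$.
}
\Proof
An element $x\in\f_p^*$ has exactly $m_N(xR)$ representations $x\equiv nr$ with
$0<|n|\le N$, $r\in R$. Hence
$$
  t\,\Psi(N)=\sum_{\substack{x_1,x_2,x_3\in\f_p^*\\ x_1+x_2+x_3=0}}
  m_N(x_1R)\,m_N(x_2R)\,m_N(x_3R)\,.
$$
Split the cosets with $m_N(C)>0$ into $O(\log p)$ classes $m\le m_N(C)<2m$, where
$m$ is a power of two. If such a class consists of $s\ge1$ cosets, then
$ms\le2N$, and $m^2s\lesssim N$ by Lemma \ref{l:spread}. Consequently
$$
  ms^{2/3}=(ms)^{1/3}(m^2s)^{1/3}\lesssim N^{2/3}
  \qquad\mbox{and}\qquad m\lesssim N^{1/2}\,.
$$
By Corollary \ref{c:schur}, three classes with parameters $(m_i,s_i)$, ordered so
that $s_1\le s_2\le s_3$, contribute to $\Psi(N)$ an amount
$$
  \ll m_1m_2m_3\Big(t^{2/3}(s_1s_2s_3)^{2/3}+s_3+\frac{t^2s_1s_2s_3}{p}\Big)
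  \lesssim t^{2/3}N^2+N^2+\frac{t^2N^3}{p}\,.
$$
The last term is at most $2N^2$. It remains to sum over the classes.
\Done

For the rest of this section we assume that
\begin{equation}\label{f:range}
  t\ge2\,,\qquad \sqrt p\le H\le p/t\,,\qquad Y=H^2/p\,.
\end{equation}
In particular $H<p$ and $1\le Y\le p/t^2$. Call a pair $(g,h)\in R^2$
{\it admissible} if $B_H(1,g,h)$ contains both rows of some $2\times3$ matrix
whose three $2\times2$ minors are all nonzero.

\Cor\label{c:moment}
{\it
Under the assumptions {\rm(\ref{f:range})},
$$
  \sum_{(g,h)\ \mathrm{admissible}}|B_H(1,g,h)|^2\lesssim t^{2/3}\,Y^2\,.
$$
}
\Proof
By Lemma \ref{l:lattice}(i), the pairs for which $B_H(1,g,h)$ spans $\R^3$
contribute $\ll t^2(H^3/p^2)^2\le Y^2$. For any other admissible pair,
$B_H(1,g,h)$ spans a plane. Its primitive normal vector $n$ is proportional to
the cross product of the two rows in the definition, so no coordinate of $n$
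vanishes. By Lemma \ref{l:lattice}(ii) we have $n_1+n_2g+n_3h\equiv0$, and
$N/2<\|n\|\le N$ for one of the $O(\log p)$ numbers $N=2^{1-j}Y\ge1$,
$j=0,1,\dots$ The pairs with a given $N$ contribute $\ll\Psi(N)(Y/N)^2$, which is
$\lesssim t^{2/3}Y^2$ by Lemma \ref{l:relations}.
\Done

We come to the main lemma.

\Lemma\label{l:matrices}
{\it
Assume {\rm(\ref{f:range})}, and let $W$ be a set of integers from $[1,H]$ with
residues in one coset of $R$. Let $\M$ be the set of $2\times2$ matrices with
entries in $W$ whose determinant is a nonzero multiple of $p$. Then
$$
  |\M|\lesssim t\,Y\big(1+\E(R)\,t^{-7/3}\big)^{1/2}\,.
$$
}
\Proof
For $M=\left(\begin{smallmatrix}a_1&a_2\\ b_1&b_2\end{smallmatrix}\right)\in\M$
let
$$
  \varphi(M)=(a_1-a_2,\,b_1-b_2)\,,\qquad \psi(M)=(a_1-b_1,\,a_2-b_2)
$$
be the differences of its columns and of its rows. There is a unique $g=g(M)\in R$
with $b_i\equiv ga_i$, $i=1,2$. Congruent elements of $W$ are equal and $M$ is
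nonsingular, so $g\ne1$ and $a_1\not\equiv a_2$. Since
$b_1-b_2\equiv g(a_1-a_2)$, it follows that $\varphi(M)$ determines $g(M)$. The
set $B_H(1,g)$ contains $\varphi(M)$ as well as both columns of $M$. Thus Lemma
\ref{l:lattice}(i) gives $|\varphi(\M)|\ll tY$. Transposition preserves $\M$ and
interchanges $\varphi$ and $\psi$, whence
\begin{equation}\label{f:image}
  |\psi(\M)|=|\varphi(\M)|\ll tY\,.
\end{equation}

Let $r(M)$ and $s(M)$ be the numbers of $M'\in\M$ with $\varphi(M')=\varphi(M)$
and with $\psi(M')=\psi(M)$, respectively. Transposition interchanges $r$ and $s$
too, and therefore
\begin{equation}\label{f:symmetry}
  \sum_{M\in\M}\frac{r(M)}{s(M)}
  =\frac12\sum_{M\in\M}\Big(\frac{r(M)}{s(M)}+\frac{s(M)}{r(M)}\Big)\ge|\M|\,.
\end{equation}
To bound the left-hand side from above, consider
$$
  P=\{(M,M')\in\M^2 ~:~ M\ne M',\ \varphi(M)=\varphi(M')\}\,,
$$
$$
  D=\{(\psi(M),\psi(M')) ~:~ (M,M')\in P\}\subseteq\Z^4\,.
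$$
For $(M,M')\in P$ denote the columns of $M$ by $u_1,u_2$ and those of $M'$ by
$u_3,u_4$, where $u_i=(a_i,b_i)$. Let $y=(y_1,\dots,y_4)$ be the corresponding
element of $D$, so $y_i=a_i-b_i$. We have $u_1-u_2=u_3-u_4$ and $g(M')=g(M)=g$.
Hence
\begin{equation}\label{f:y}
  y_1-y_2=y_3-y_4\,,\qquad y_i\equiv(1-g)\,a_i\,,\qquad |y_i|\le H\,.
\end{equation}
As $g\ne1$, the congruences in (\ref{f:y}) show that $M$ and $y$ determine $M'$.
So a given $y\in D$ arises from at most $|\psi^{-1}(y_1,y_2)|$ pairs $(M,M')$, and
this number equals $s(M)$ for each of them. It follows that
\begin{equation}\label{f:upper}
  \sum_{M\in\M}\frac{r(M)}{s(M)}
  =\sum_{M\in\M}\frac1{s(M)}+\sum_{(M,M')\in P}\frac1{s(M)}
  \le|\psi(\M)|+|D|\,.
\end{equation}

It remains to estimate $|D|$. Given $(M,M')\in P$, write
$$
  u_3=\alpha u_1+\beta u_2\,,\qquad u_4=(\alpha-1)u_1+(\beta+1)u_2
$$
with rational $\alpha,\beta$. If both $\alpha\beta$ and $(\alpha-1)(\beta+1)$
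vanished, then $(\alpha,\beta)$ would be $(1,0)$ or $(0,-1)$. The first case means
$M'=M$, and the second is impossible because all entries are positive. Thus for
$j=3$ or for $j=4$ the vectors $u_1,u_2,u_j$ are pairwise independent.

Put $h_i=a_i/a_1\in R$. Both rows of the matrix with columns $u_1,u_2,u_j$ lie in
$B_H(1,h_2,h_j)$, so the pair $(h_2,h_j)$ is admissible. By (\ref{f:y}) the vector
$(y_1,y_2,y_j)$ belongs to $B_H(1,h_2,h_j)$ and determines $y$. Moreover
$1-h_2=h_3-h_4$, and this equation has exactly $\E(R)/t$ solutions in $R$. Hence
the set $\Omega_j$ of admissible pairs $(h_2,h_j)$ obtained in this way has at
most $\E(R)/t$ elements. The Cauchy--Schwarz inequality and Corollary
\ref{c:moment} give
$$
  |D|\le\sum_{j=3,4}\ \sum_{(h,h')\in\Omega_j}|B_H(1,h,h')|
  \lesssim\Big(\frac{\E(R)}{t}\Big)^{1/2}t^{1/3}\,Y
  =t\,Y\big(\E(R)\,t^{-7/3}\big)^{1/2}\,.
$$
Together with (\ref{f:image}), (\ref{f:symmetry}) and (\ref{f:upper}) this proves
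the lemma.
\Done

\Sect{Proof of Theorems \ref{t:main} and \ref{t:coset}.}

We begin with Theorem \ref{t:coset}. The case $t=1$ is trivial, so we may assume
(\ref{f:range}). Let $W$ be the set of integers in $[1,H]$ with residues in a
coset $\xi R$. By the divisor bound,
\begin{equation}\label{f:divisor}
  |\{(a_1,a_2,b_1,b_2)\in W^4 ~:~ a_1b_2=a_2b_1\}|\lesssim|W|^2\,.
\end{equation}

Let $Q$ be the set of rational numbers $b/a$ with $a,b\in W$, and fix one such
representation for each element of $Q$. From (\ref{f:divisor}) and the
Cauchy--Schwarz inequality we have $|Q|\gtrsim|W|^2$. For $g\in R$ let $\mu_g$ be
the number of elements of $Q$ congruent to $g$, so that $\sum_g\mu_g=|Q|$. Three
distinct fractions $b_i/a_i\in Q$ with the same residue give a $2\times3$ matrix
with rows $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$. Its minors are nonzero and both
rows lie in $B_H(1,a_2/a_1,a_3/a_1)$. So Corollary \ref{c:moment} implies
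$$
  \sum_{g\in R}\mu_g(\mu_g-1)(\mu_g-2)\lesssim t^{2/3}\,Y^2\,.
$$
Since $\mu^3\ll\mu(\mu-1)(\mu-2)+1$ for integers $\mu\ge0$, H\"older's inequality
gives
$$
  |W|^6\lesssim|Q|^3\le t^2\sum_{g\in R}\mu_g^3\lesssim t^3+t^{8/3}\,Y^2\,,
$$
which is (\ref{f:coset1}).

Next, products of two elements of $W$ occupy at most $t$ residue classes. Hence
$a_1b_2\equiv a_2b_1$ has at least $|W|^4/t$ solutions in $W$. Each solution is
counted either in (\ref{f:divisor}) or in Lemma \ref{l:matrices}, and so
$$
  |W|^4\lesssim t\,|W|^2+t^2\,Y\big(1+\E(R)\,t^{-7/3}\big)^{1/2}\,.
$$
As $Y\ge1$, inequality (\ref{f:coset2}) follows.
\Done

We turn to Theorem \ref{t:main}. For $t\mid p-1$ let $R_t$ be the subgroup of
order $t$, and put $U_t=U(R_t,p/t)$. Suppose that $x^x\equiv1$ and let
$t=\gcd(x,p-1)$. Then $x^t\equiv1$, so $x/t$ is an integer from $[1,p/t]$ with
residue in $t^{-1}R_t$. Similarly, suppose that $x^x\equiv x$ and let
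$t=\gcd(x-1,p-1)$. Again $x^t\equiv1$, and now $(p-x)/t$ is an integer from
$[1,p/t]$ with residue in $-t^{-1}R_t$. Thus
\begin{equation}\label{f:reduction}
  J(p)+F(p)\le2\sum_{t\mid p-1}U_t\lesssim\max_{t\mid p-1}U_t\,.
\end{equation}
For $t\le\sqrt p$ we apply Theorem \ref{t:coset} with $H=p/t$, $Y=p/t^2$.
Inequality (\ref{f:coset1}), together with Lemma \ref{l:large} for $t>\sqrt p$,
shows that
\begin{equation}\label{f:U1}
  U_t\lesssim p^{1/4}+p^{1/3}t^{-2/9}\qquad\mbox{for all } t\mid p-1\,,
\end{equation}
while (\ref{f:coset2}) becomes
\begin{equation}\label{f:U2}
  U_t\lesssim p^{1/4}\big(1+\E(R_t)\,t^{-7/3}\big)^{1/8}
  \qquad\mbox{for } t\le\sqrt p\,.
\end{equation}
By Theorem \ref{t:energy} the right-hand side of (\ref{f:U2}) is
$\lesssim p^{1/4}t^{7/480}$. We use this for $t\le p^{120/341}$, and (\ref{f:U1})
for larger $t$. Since
$$
  \frac14+\frac{7}{480}\cdot\frac{120}{341}
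  =\frac13-\frac29\cdot\frac{120}{341}=\frac{87}{341}\,,
$$
estimate (\ref{f:main}) follows from (\ref{f:reduction}).
\Done

For most primes the energy factor in (\ref{f:U2}) can be removed. We use the
familiar device of counting prime divisors of a product of cyclotomic integers
(see e.g. \cite{KS}).

\Th\label{t:almost}
{\it
Let $0<\eps<1/100$. For all but $O_\eps(X^{1-7\eps})$ primes $p\le X$ we have
$$
  J(p)+F(p)\le p^{1/4+\eps}\,.
$$
}
\Proof
By dyadic summation it suffices to treat the primes in $(X/2,X]$, with $X$ large.
For $t\ge1$ let $\Delta_t$ be the product of $1-\zeta_1-\zeta_2+\zeta_3$ over those
triples of complex $t$-th roots of unity for which this number is nonzero. The
product is an algebraic integer fixed by all Galois conjugations. So $\Delta_t$ is
a nonzero rational integer, and $|\Delta_t|\le4^{t^3}$. At most $3t$ triples were
omitted: on the unit circle, $\zeta_1+\zeta_2=1+\zeta_3$ forces either
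$\{\zeta_1,\zeta_2\}=\{1,\zeta_3\}$ or the vanishing of both sides.

If $p\equiv1\pmod t$, then $\Z[e^{2\pi i/t}]$ embeds in the ring of $p$-adic
integers, and reduction modulo $p$ maps the $t$-th roots of unity bijectively onto
$R_t$. Hence at least $\E(R_t)/t-3t$ factors of $\Delta_t$ are divisible by $p$ in
that ring, and
$$
  \mathrm{ord}_p\,\Delta_t\ge\E(R_t)/t-3t\,.
$$
Call $p\in(X/2,X]$ exceptional if $\E(R_t)/t-3t>t^{4/3}X^{7\eps}$ for some divisor
$t\le X^{3/8}$ of $p-1$. Since
$\sum_p\mathrm{ord}_p\,\Delta_t\le\log_2|\Delta_t|\le2t^3$, the number of
exceptional primes is at most
$$
  \sum_{t\le X^{3/8}}2\,t^{5/3}X^{-7\eps}\le2X^{1-7\eps}\,.
$$
For any other prime, (\ref{f:U2}) gives $U_t\lesssim p^{1/4+7\eps/8}$ when
$t\le X^{3/8}$, and (\ref{f:U1}) gives $U_t\lesssim p^{1/4}$ when $t>X^{3/8}$. Now
apply (\ref{f:reduction}).
\Done

In view of (\ref{f:U1}) and the trivial bound $U_t\le t$, only divisors of $p-1$
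between $p^{1/4}$ and $p^{3/8}$ keep us from the exponent $1/4$. If there are
none, then $J(p)+F(p)\le p^{1/4+o(1)}$. By (\ref{f:U2}) the same would hold for
every prime if one could show that $\E(R)\le|R|^{7/3+o(1)}$ for subgroups of
these orders.

\end{document}
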